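# Escaping from an attractor in any dimension: vanishing relative error for every time horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the probability that a diffusion with small noise variance $\varepsilon$, started at a stable rest point, leaves a bounded domain by time $T$. We construct an unbiased importance sampling estimator whose relative error per sample is $O(\sqrt\varepsilon)$, uniformly over all $T>0$. The dimension is arbitrary, the drift need not be a gradient, and the diffusion matrix may depend on the state. The most likely exit paths are not assumed to be unique or nondegenerate.

## 1. Introduction

Let $X$ solve the stochastic differential equation in $\mathbb R^d$
$$dX(t)=b(X(t))\,dt+\sqrt\varepsilon\,\sigma(X(t))\,dB(t),\qquad X(0)=0,\tag{1.1}$$
where $0$ is a stable rest point of $b$. Let $\tau$ be the exit time from a bounded domain $\mathcal D$ that is attracted to $0$. Our subject is the Monte Carlo estimation of
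$$\theta^\varepsilon(T)=\mathbb P\{\tau\le T\}.$$
An unbiased estimator $\Gamma$ is judged by its relative error per sample, $\mathrm{RE}=(\operatorname{Var}\Gamma)^{1/2}/\theta^\varepsilon(T)$.

A standard way to design a change of measure is through subsolutions of a Hamilton–Jacobi equation [8]. Dupuis, Spiliopoulos and Zhou [7] showed that a rest point creates a serious difficulty: the second moment of the scheme based on the quasipotential grows exponentially in $T$. For $d=1$ they repaired this with a linear-quadratic regulator near the rest point, and obtained bounds that do not deteriorate as $T$ grows [7, Theorems 4.7 and 5.7]. These bounds are on the logarithmic scale, so they do not give a bounded relative error. The case $d>1$ was left for later work.

Their approach has since been extended to linear equations in Hilbert space with a spectral gap [16], and to nonlinear equations in domains that shrink with $\varepsilon$ [11]. Splitting has been analyzed over long time intervals in [4]. These results are also logarithmic.

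Sharper results are known for a fixed horizon. Vanden-Eijnden and Weare [19] obtain vanishing relative error under regularity assumptions on the value function; see also [18]. As [18] points out, such regularity usually fails for exit problems. Samplers built from a second order expansion around a minimizing path are studied in [9, 13, 15]. For prefactors of the mean exit time, see [3, 14].

We construct an estimator for which
$$\sup_{T>0}\mathrm{RE}\le C\sqrt\varepsilon\tag{1.2}$$
for all small $\varepsilon$, in every dimension. Thus the second moment equals its lower bound $\theta^\varepsilon(T)^2$ up to a factor $1+O(\varepsilon)$, whether $T$ is small, of order one, logarithmic in $1/\varepsilon$, or exponentially large. No assumption is made on the quasipotential or on the set of most likely exit paths. To our knowledge, even boundedness of the left side of (1.2) is new.

The scheme draws a target time and a target point on the boundary, and then steers the process there with a linear feedback. Three features lead to (1.2).

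- The feedback, and with it the linearization error, decays exponentially in the time left before the target. Errors therefore do not accumulate at the rest point.
- We also draw a noisy observation of the path shortly before the exit. Given this observation, the relevant minimizers are automatically nondegenerate.
- The targets carry an explicit weight that makes the likelihood ratio nearly constant. It accounts for exits just before $T$ and for exits that occur without steering.

Several ingredients are borrowed. The use of regulator problems comes from [7], and the individual controls are guided bridges in the spirit of [9, 17]. Mixing over the location of a rare event is used in [1]. Atypical paths are covered by a defensive mixture component [12], which we analyze by a Lyapunov inequality [2]. The auxiliary kernel in the proof is a device used in [5].

We assume more smoothness than [7], and our constants, unlike theirs, are not explicit. The result concerns the variance of the continuous time estimator. We do not study discretization, or the cost of the deterministic minimizations and finite dimensional integrals that define the scheme.

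Section 2 collects preliminaries. Section 3 gives a single feedback control that is nearly optimal on the logarithmic scale, uniformly in $T$. Section 4 constructs the mixture and proves (1.2) for $T$ bounded away from zero, and Section 5 treats short horizons. The Appendix contains the proofs of the deterministic lemmas.

## 2. Large deviation and importance sampling preliminaries

The following condition is assumed throughout.

**Condition 2.1.**

(i) $b$ and $\sigma$ are smooth and bounded, with bounded derivatives, and $a=\sigma\sigma^T$ is uniformly positive definite.

(ii) $\mathcal D$ is a bounded domain with smooth boundary and outward unit normal $n$, and $\mu(y)\doteq-b(y)\cdot n(y)>0$ on $\partial\mathcal D$.

(iii) $0\in\mathcal D$, $b(0)=0$, the eigenvalues of $\nabla b(0)$ have negative real parts, and every solution of $\dot x=b(x)$ starting in $\bar{\mathcal D}$ tends to $0$.

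We put $\nu(y)=n(y)\cdot a(y)n(y)$ and write $dy$ for surface measure on $\partial\mathcal D$ (counting measure if $d=1$).

Until Section 5, $T_0>0$ is fixed and $T\ge T_0$. The positive constants $c,C$, the constants in $O(\cdot)$ and $\asymp$, and the threshold in "for small $\varepsilon$" never depend on $\varepsilon$, on $T$, or on the labels introduced in Section 4.

### 2.1. Large deviation results

Let $|v|_x^2=v\cdot a(x)^{-1}v$, and set
$$L(x,v)=\tfrac12|v-b(x)|_x^2,\qquad H(x,p)=b(x)\cdot p+\tfrac12\,p\cdot a(x)p .$$
The action of a path is $I(\phi)=\int L(\phi,\dot\phi)\,dt$. Define
$$V(s,x)=\min\{I(\phi):\phi(0)=0,\ \phi(s)=x\},\qquad G(s)=\min_{y\in\partial\mathcal D}V(s,y).$$
Both are nonincreasing in $s$, because waiting at $0$ is free. We have $G(0+)=\infty$, and the limit $G(\infty)$ is the minimum of the quasipotential over $\partial\mathcal D$.

**Lemma 2.2.** (a) *There are a bounded open set $\mathcal D'\supset\bar{\mathcal D}$ and a smooth function $f$ such that, on $\mathcal D'$,*
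$$f(x)\asymp|x|^2,\qquad|\nabla f(x)|\le C|x|,\qquad H(x,\nabla f(x))\le-c|x|^2 .$$
*Every path $\phi:[t,t']\to\mathcal D'$ satisfies*
$$I(\phi)\ge f(\phi(t'))-f(\phi(t))+c\int_t^{t'}|\phi|^2 .\tag{2.1}$$
*In particular $G(\infty)>0$.*

(b) *A path of duration $r$ with both endpoints on $\partial\mathcal D$ has action at least $c(r\wedge1)$.*

(c) *For $h>0$ and bounded $\mathcal K$, the function $V$ is Lipschitz on $[h,\infty)\times\mathcal K$. Moreover $V_s+H(x,\nabla V)\le0$ almost everywhere.*

We use two classical facts, from [10, Chapter 5, §3] and [6, Theorem 5.7.11].

**Theorem 2.3.** (a) *Fix a bounded time interval and $\delta,\eta,\kappa_0>0$. For small $\varepsilon$, all $x\in\bar{\mathcal D}$ and all $\kappa\le\kappa_0$, the diffusion started at $x$ is within uniform distance $\delta$ of some path $\psi$ with $\psi(0)=x$ and $I(\psi)\le\kappa$, except with probability at most $e^{-(\kappa-\eta)/\varepsilon}$.*

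(b) $\varepsilon\log\mathbb E\tau\to G(\infty)$ *as $\varepsilon\to0$.*

### 2.2. Changes of measure

Using a control $u(t,x)$ means adding $\sigma u$ to the drift in (1.1). The density of the controlled law with respect to the original one is
$$\exp\Big\{\varepsilon^{-1/2}\int u\cdot dB-\frac1{2\varepsilon}\int|u|^2dt\Big\}.$$
Let $\mathcal G=\partial_t+b\cdot\nabla+\frac\varepsilon2\operatorname{tr}(a\nabla^2)$. Suppose that $u=\varepsilon\sigma^T\nabla\log\Phi$ on $[t,t']$, with $\Phi>0$ smooth. By Itô's formula, this interval contributes to the density the factor
$$\frac{\Phi(t',X(t'))}{\Phi(t,X(t))}\exp\Big\{-\int_t^{t'}\frac{\mathcal G\Phi}{\Phi}(v,X(v))\,dv\Big\}.\tag{2.2}$$

## 3. A feedback scheme based on a subsolution

On the logarithmic scale, $\theta^\varepsilon(T)$ will turn out to have the size of
$$\Pi=\min\{1,\ (1+T)e^{-G(T)/\varepsilon}\}.$$

**Proposition 3.1.** *For each $\eta>0$ there is a bounded feedback control $u_0$ whose density $M_0$ at time $\tau$ satisfies, for small $\varepsilon$,*
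$$1/M_0\le e^{2\eta/\varepsilon}\,\Pi\quad\text{on }\{\tau\le T\}.\tag{3.1}$$
*In particular $\theta^\varepsilon(T)\le e^{2\eta/\varepsilon}\Pi$.*

*Proof.* If $\Pi=1$, take $u_0=0$. Otherwise, choose $h_1>0$ and $\beta\in(0,1)$ such that $G(T+h_1)\ge G(T)-\eta/3$ for all $T\ge T_0$, and $\beta G(T_0)\le\eta/3$.

Let $\tilde V$ be the mollification of $V(t+h_1,x)$ in $(t,x)$ at a small scale $\varrho$. Lemma 2.2(c) and the convexity of $H$ in $p$ give, on $[0,\infty)\times\bar{\mathcal D}$,
$$\tilde V_t+H(x,\nabla\tilde V)\le C\varrho,\qquad|\tilde V-V(\cdot+h_1,\cdot)|\le C\varrho,\qquad|\nabla^2\tilde V|\le C/\varrho .$$
Put $W=(1-\beta)\tilde V+\beta f$. By convexity again,
$$W_t+H(x,\nabla W)\le C\varrho-c\beta|x|^2 .$$
Since $V(s,0)=0$, there is $r_1>0$ such that $W\le\eta/2$ whenever $|x|\le r_1$ and $\varrho\le r_1$. Now fix $\varrho\le r_1$ with $C\varrho\le\min\{\eta/3,\ c\beta r_1^2/2\}$. Then $W\ge G(T)-\eta$ on $[0,T]\times\partial\mathcal D$.

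We have
$$\mathcal Ge^{W/\varepsilon}=\varepsilon^{-1}e^{W/\varepsilon}\big[W_t+H(x,\nabla W)+\tfrac\varepsilon2\operatorname{tr}(a\nabla^2W)\big].$$
For small $\varepsilon$ this is negative when $|x|\ge r_1$, and at most $e^{\eta/\varepsilon}$ when $|x|\le r_1$. Hence
$$\Phi(t,x)=e^{W(t,x)/\varepsilon}+(T-t)e^{\eta/\varepsilon}$$
satisfies $\mathcal G\Phi\le0$. Take $u_0=\varepsilon\sigma^T\nabla\log\Phi$. By (2.2),
$$\frac1{M_0}\le\frac{\Phi(0,0)}{\Phi(\tau,X(\tau))}\le(1+T)e^{(2\eta-G(T))/\varepsilon}.\qquad\square$$

## 4. Combining the subsolution with a mixture of local schemes

### 4.1. The deterministic problems

Fix $s_0\in(0,(T_0\wedge1)/2]$ with $G(s_0)\ge G(T_0)+1$, and let $h=s_0/2$. Given $\ell\ge s_0$, $y\in\partial\mathcal D$ and $\xi\in\mathbb R^d$, a *competitor* is an $H^1$ path on $(-\infty,0]$ that vanishes on $(-\infty,-\ell]$ and ends at $y$. Set
$$J(\phi)=I(\phi)+\tfrac12|\phi(-h)-\xi|^2,\qquad S(\ell,y,\xi)=\min J,$$
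where the minimum is over competitors. The minimum of $S$ over $(y,\xi)$ is $G(\ell)$. We call $J(\phi)-G(\ell)\ge0$ the *excess* of $\phi$.

Without the term involving $\xi$, two optimal paths could share their endpoint, or the endpoint could be a conjugate point. The next two lemmas show that this term removes both possibilities.

**Lemma 4.1.** *Given $K,\delta_1>0$, there is $\gamma_1>0$ with the following property. Any two competitors for the same $(\ell,y,\xi)$, each with excess at most $\gamma_1$, differ by at most $\delta_1$ on $[-K,0]$.*

A minimizer $\phi$ of $J$ and its momentum $p=a(\phi)^{-1}(\dot\phi-b(\phi))$ solve Hamilton's equations on $(-\ell,-h)$ and on $(-h,0)$, with $p(-h+)=p(-h)+\phi(-h)-\xi$. Functions are taken left continuous at $-h$. Let $\mathsf A=(\partial_{p_i}\partial_{x_j}H)$ and $\mathsf C=(\partial_{x_i}\partial_{x_j}H)$, evaluated along $(\phi,p)$. The associated Riccati equation is
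$$\dot R=\mathsf C-R\mathsf A-\mathsf A^TR+R\,a(\phi)R,\qquad R(-h)=R(-h+)+\mathrm{Id}.\tag{4.1}$$

**Lemma 4.2.** *There is $\gamma>0$ such that the following holds for every minimizer with excess at most $\gamma$. Equation (4.1) has a symmetric solution on $[-\ell,0)$ such that, for $0<r\le\ell$,*
$$|\phi(-r)|+|p(-r)|+\big|R(-r)-r^{-1}1_{\{r\le1\}}a(y)^{-1}\big|\le Ce^{-cr}.\tag{4.2}$$
*Moreover,*
$$\operatorname{dist}(\phi(-r),\mathcal D^c)\ge c(r\wedge1).\tag{4.3}$$

We fix this $\gamma$, and choose one minimizer for each such triple in a Borel manner.

### 4.2. The simulation scheme

Let $\ell_\varepsilon=(\log\varepsilon)^2$. A *label* is a triple $\alpha=(s,y,\xi)$, and we write $\ell=s\wedge\ell_\varepsilon$ and $d\alpha=ds\,dy\,d\xi$. The label is *admissible* if $s_0\le s\le T$ and $S(\ell,y,\xi)\le G(\ell)+\gamma$.

For an admissible label, translate $\phi,p,R$ in time so that they end at time $s$, and set them equal to zero before $s-\ell$. We use the abbreviations
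$$r=s-t,\qquad z=x-\phi(t).$$
The control attached to $\alpha$ is
$$u_\alpha(t,x)=\sigma^T(x)\,[\,p(t)-R(t)z\,],\qquad t<s .$$

For $s-\ell\le t<s$, let
$$U(t,x)=\int_t^sL(\phi,\dot\phi)\,dt'+\tfrac12|\phi(s-h)-\xi|^2\,1_{\{r\ge h\}}-p(t)\cdot z+\tfrac12\,z\cdot R(t)z,$$
$$q(t,x)=\frac{(2\pi\varepsilon)^{-\frac d2 1_{\{r\ge h\}}}}{\sqrt{(2\pi\varepsilon r)^d\det a(y)}}\exp\Big\{-\frac{U(t,x)}\varepsilon-\frac12\int_t^s\Big[\operatorname{tr}\big(a(\phi)R\big)(t')-\frac d{s-t'}\Big]dt'\Big\}.$$
Then $u_\alpha=\varepsilon\sigma^T\nabla\log q$ on this interval. If $g_0$ denotes the $N(0,\varepsilon\,\mathrm{Id})$ density, the jump conditions give
$$q(s-h,x)=q((s-h)+,x)\,g_0(\xi-x).\tag{4.4}$$
Define $c_\alpha=q(s-\ell,0)$. By (4.2),
$$c_\alpha\asymp\varepsilon^{-d}e^{-S(\ell,y,\xi)/\varepsilon}.\tag{4.5}$$

Next we define the weight of a target. For $v>0$ let
$$\kappa(v)=(2\pi v)^{-1/2}e^{-v/2},\qquad\omega(v)=2\kappa(v)+\int_0^v\kappa .$$
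The Laplace transforms of these functions are $(1+2\beta)^{-1/2}$ and $(1+2\beta)^{1/2}/\beta$. Also $\omega'(v)=-\kappa(v)/v$ and $\omega(\infty)=1$. Therefore
$$\kappa*\omega\equiv1,\qquad1\le\omega\le1+2\kappa,\qquad|v\omega'(v)|\le\omega(v).\tag{4.6}$$
For $\rho>0$ set
$$w(\rho,y)=\mu(y)\,\omega\Big(\frac{\mu(y)^2\rho}{\varepsilon\nu(y)}\Big).$$
Then $w\asymp\mu+\sqrt{\varepsilon/\rho}$, and $\log w$ is Lipschitz in $y$, uniformly in $\rho$ and $\varepsilon$.

For $s\ge s_0$ let $\lambda(s)=\int\mu(y)c_\alpha\,dy\,d\xi$, where the integral is over $\{S(\ell,y,\xi)\le G(\ell)+\gamma\}$. For $s\ge\ell_\varepsilon$ this does not depend on $s$, and we call its value $\lambda$. The labels are drawn from the probability density
$$\pi(\alpha)=Z^{-1}e^{-\lambda(T-s)}\,w(T-s,y)\,c_\alpha\,1_{\{\alpha\text{ admissible}\}},\tag{4.7}$$
where $Z$ is the normalizing constant.

One run of the scheme is as follows.

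1. With probability $\varepsilon$, simulate with the control $u_0$ of Proposition 3.1 until $\tau\wedge T$. The run is successful if $\tau\le T$.
2. Otherwise draw $\alpha$ from $\pi$, and simulate with $u_\alpha$ until $\tau\wedge s$. The run is successful if $\tau<s$.
3. Return $\Gamma=0$ for an unsuccessful run. For a successful run return $\Gamma=1/F$, where
$$F=\varepsilon M_0+(1-\varepsilon)\int M_\alpha\,\pi(\alpha)\,d\alpha .$$

Here $M_\alpha$ is the density of Section 2.2 for $u_\alpha$ at time $\tau$, and $M_\alpha=0$ if $\tau\ge s$. We write $\bar{\mathbb E}$ for expectation under the scheme, $\bar{\mathbb P}_\alpha$ and $\bar{\mathbb E}_\alpha$ for its law and expectation given the label, and $\bar B$ for the driving Brownian motion.

Apply Girsanov's theorem on $\{\tau\le s'\}$ and let $s'\uparrow s$. This gives
$$\bar{\mathbb E}[\Psi;\text{success}]=\mathbb E[\Psi F;\tau\le T]\tag{4.8}$$
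for every nonnegative function $\Psi$ of the stopped path. Since $0<F<\infty$ almost surely on $\{\tau\le T\}$, the estimator $\Gamma$ is unbiased.

### 4.3. Analysis of the scheme

We begin with the size of the normalizing constants.

**Lemma 4.3.** *For every $\eta>0$ and small $\varepsilon$, we have $\lambda\le e^{-c/\varepsilon}$ and $Z\ge e^{-\eta/\varepsilon}\Pi$.*

*Proof.* The admissible $\xi$ lie in a fixed bounded set. As in Lemma 2.2(c), $S$ is Lipschitz in $(y,\xi)$ on bounded sets, uniformly in $\ell$. Hence (4.5) gives
$$\varepsilon^Ce^{-G(\ell)/\varepsilon}\le\lambda(s)\le\varepsilon^{-C}e^{-G(\ell)/\varepsilon}.$$
Thus $\varepsilon\log\lambda(s)=-G(s)+o(1)$ uniformly in $s\ge s_0$, and $\varepsilon\log\lambda\to-G(\infty)<0$.

Let $t_*=\min\{\varepsilon T,1/\lambda\}$. Since $G$ is continuous and has a limit at infinity, $G(s)=G(T)+o(1)$ on $[T-t_*,T]$, uniformly in $T$. Using $w\ge\mu$, we get
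$$Z\ge e^{-1}\,t_*\,e^{-(G(T)+o(1))/\varepsilon}.$$
If $t_*=\varepsilon T$, the claim follows. Otherwise $T\ge1/\lambda$, so $G(T)=G(\infty)+o(1)$ and the right side is $e^{o(1)/\varepsilon}$. $\square$

The idea of the analysis is to assign a random label to each exit path of the original process. Let $\Delta=\varepsilon^{3/4}$ and
$$g(r,x,y)=\big((2\pi\varepsilon r)^d\det a(y)\big)^{-1/2}\exp\Big\{-\frac{|y-x-rb(y)|_y^2}{2\varepsilon r}\Big\}.$$
Since $X(T)$ has a density, $\mathbb P\{\tau=T\}=0$. Consider a path with $\tau<T$, extended by $0$ to negative times. Call a label with $s\le T$, admissible or not, *near* the path if
$$0<s-\tau\le\Delta,\qquad|y-X(\tau)|\le(s-\tau)^{2/5}.$$
Define
$$k_1(\alpha)=e^{-\lambda(T-s)}w(T-s,y)\,g(s-\tau,X(\tau),y)\,g_0(\xi-X(s-h))\,1_{\{\alpha\text{ near}\}},$$
$$k_2(\alpha)=Z\pi(\alpha)\,1_{\{\tau\le s-\ell_\varepsilon\}},\qquad m=\int(k_1+k_2)\,d\alpha .$$
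The function $k_2$ describes exits that occur before the control is switched on. The weights in (4.7) were chosen to make the next lemma true.

**Lemma 4.4.** *Uniformly over paths with $\tau<T$, we have $m=1+O(\Delta)$.*

*Proof.* Put $x=X(\tau)$ and $\rho=T-\tau$. Let
$$g_1(r)=(2\pi\varepsilon\nu r)^{-1/2}e^{-\mu^2r/(2\varepsilon\nu)},$$
with $\mu$ and $\nu$ evaluated at $x$. We first show that
$$\int_0^{\rho\wedge\Delta}\!\!\int_{|y-x|\le r^{2/5}}g(r,x,y)\,w(\rho-r,y)\,dy\,dr=\int_0^{\rho\wedge\Delta}g_1(r)\,w(\rho-r,x)\,dr+O(\Delta).\tag{4.9}$$

Parametrize $y$ by the projection $v$ of $y-x$ on the tangent space at $x$. Since $b$ is transversal to the boundary, $|v-rb(x)|\asymp|v|+r\mu$. Also
$$y-x-rb(y)=v-rb(x)+O\big(|v|(|v|+r\mu)\big).$$
Replace $y-x$ by $v$, replace $dy$ by $dv$, and freeze the coefficients and $w$ at $x$. This multiplies both the exponent and the prefactor by $1+O(|v|)$. The integrand therefore changes by at most
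$$C|v|\,(\varepsilon r)^{-d/2}e^{-c|v|^2/(\varepsilon r)}\,w(\rho-r,x),$$
and the integral of this over $v$ is at most $Cw(\rho-r,x)$. The Gaussian tail omitted by the restriction $|y-x|\le r^{2/5}$ obeys the same bound. The frozen Gaussian integrates over the tangent space to $g_1(r)$. Finally,
$$\int_0^{\rho\wedge\Delta}w(\rho-r,x)\,dr\le C(\Delta+\sqrt{\varepsilon\Delta})\le C\Delta,$$
which proves (4.9).

By (4.6) and a change of variable,
$$\int_0^\rho g_1(r)\,w(\rho-r,x)\,dr=1,\tag{4.10}$$
and the part of this integral with $r>\Delta$ is $O(e^{-c\Delta/\varepsilon})$. Hence $\int k_1\,d\alpha=e^{-\lambda\rho}+O(\Delta)$.

Also by (4.6), $w\ge\mu$ and $\int_0^\infty(w-\mu)\,d\rho\le C\varepsilon\mu$. So
$$\int k_2\,d\alpha=\int_{(\tau+\ell_\varepsilon)\wedge T}^T\lambda e^{-\lambda(T-s)}ds+O(\varepsilon\lambda)=1-e^{-\lambda\rho}+O(\lambda\ell_\varepsilon).$$
Add the two estimates and use Lemma 4.3. $\square$

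We now study a run with a given admissible label. Let $K\ge1$ and $\delta\in(0,1]$, and write $t_1=(s-K)^+$ and $z(t)=X(t)-\phi(t)$. Let $E_\alpha$ be the event that $\alpha$ is near the path and
$$|z(t)|\le\delta\,(s-t)^{1/3}\qquad\text{for }t_1\le t\le\tau.\tag{4.11}$$
On $E_\alpha$ define
$$Y=\log\frac{g(s-\tau,X(\tau),y)\,g_0(\xi-X(s-h))}{c_\alpha M_\alpha}.$$

**Lemma 4.5.** *The constants $K$ and $\delta$ can be chosen so that, for small $\varepsilon$ and all admissible $\alpha$,*
$$\bar{\mathbb P}_\alpha\big(E_\alpha\cup\{\tau\le s-\ell_\varepsilon\}\big)\ge1-C\varepsilon,\qquad\bar{\mathbb E}_\alpha[Y^4;E_\alpha]\le C\varepsilon^2,\qquad\bar{\mathbb E}_\alpha[e^{4|Y|};E_\alpha]\le C .$$

*Proof.* **Step 1: the residual.** Hamilton's equations give
$$U_t=H+H_x\cdot z-H_p\cdot Rz+\tfrac12\,z\cdot\dot Rz,$$
with $H$ and its derivatives evaluated at $(\phi,p)$. By (4.1), this is the second order Taylor polynomial in $z$ of $H(\phi+z,p-Rz)$. The remainder is at most $C(|p|+|R|+|R|^2)|z|^3$. Since
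$$\frac{\mathcal Gq}q=\frac{H(x,-\nabla U)-U_t}\varepsilon+\frac12\operatorname{tr}\big((a(\phi)-a(x))R\big),$$
we obtain from (4.2) that
$$\Big|\frac{\mathcal Gq}q\Big|\le Ce^{-cr}\Big(\frac{|z|^3}{\varepsilon(r\wedge1)^2}+\frac{|z|}{r\wedge1}\Big).\tag{4.12}$$
Under $\bar{\mathbb P}_\alpha$, the drift of $z(t)$ is
$$b(X)-b(\phi)+(a(X)-a(\phi))p-a(X)Rz.\tag{4.13}$$

**Step 2: times before $t_1$.** Suppose that $t<\tau$ and $r\ge K_0$, where $K_0$ is a large constant. Then $z\in\mathcal D'$, and (4.13) equals $b(z)+O(e^{-cr}|z|)$. By Lemma 2.2(a), the process $N=e^{f(z)/\varepsilon}$ has Itô drift at most
$$N\,(C-c|z|^2/\varepsilon)\le C-N .$$
Applying Itô's formula to $e^tN(t)$ gives
$$\bar{\mathbb E}_\alpha[N(t);t<\tau]\le C,\qquad0\le t\le s-K_0.\tag{4.14}$$
Take $K\ge K_0$. If $\tau\le t_1$, then $N(\tau)\ge e^{c/\varepsilon}$ by (4.3). Starting from (4.14) at time $s-\ell$ and using that the drift of $N$ is at most $C$, we find
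$$\bar{\mathbb P}_\alpha\{s-\ell<\tau\le t_1\}\le C(1+\ell_\varepsilon)e^{-c/\varepsilon}.\tag{4.15}$$

Let $\mathcal I_1$ be the integral of $|\mathcal Gq/q|$ along the path over $[s-\ell,t_1\wedge\tau]$. Put $\hat z(r)=\varepsilon^{-1/2}|z(s-r)|\,1_{\{s-r<\tau\}}$. Since $z$ is bounded before $\tau$, (4.12) gives
$$\mathcal I_1\le C\int_{K\wedge\ell}^\ell e^{-cr}\min\{\sqrt\varepsilon(1+\hat z(r)^3),\ 1+\hat z(r)^2\}\,dr .$$
By (4.14), $\bar{\mathbb E}_\alpha e^{c\hat z(r)^2}\le C$. None of these constants depends on $K$. Minkowski's inequality gives the first of the bounds
$$\bar{\mathbb E}_\alpha\mathcal I_1^4\le C\varepsilon^2,\qquad\bar{\mathbb E}_\alpha e^{8\mathcal I_1}\le C,\tag{4.16}$$
and Jensen's inequality gives the second once $K$ is large. Fix such a $K$. From here on, constants may depend on $K$, but not on $\delta$.

**Step 3: times after $t_1$.** Work on $\{\tau>t_1\}$. Let $\vartheta$ be the infimum of the times $t\ge t_1$ at which $|z(t)|>\delta r^{1/3}$. By (4.2), before $\tau\wedge\vartheta\wedge s$ the drift (4.13) equals
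$$-z/r+O(|z|+|z|^2/r)=-z/r+O(r^{-2/3}|z|).$$
Hence
$$d(z/r)=O\big(r^{-2/3}|z/r|\big)\,dt+\sqrt\varepsilon\,d\mathcal M,\qquad\mathcal M(t)=\int_{t_1}^{t\wedge\tau}\frac{\sigma(X)\,d\bar B}{s-t'}.\tag{4.17}$$
Set
$$\Xi=1+\varepsilon^{-1/2}|z(t_1)|+\sup_{t_1\le t<s}r^{3/5}|\mathcal M(t)|,$$
and $\Xi=1$ if $\tau\le t_1$. The quadratic variation of $\mathcal M$ is at most $C/r$. By the exponential martingale inequality, the supremum over $2^{-j-1}K\le r\le2^{-j}K$ exceeds $v$ with probability at most $C\exp(-c2^{j/5}v^2)$. Summing over $j\ge0$ and using (4.14), we obtain
$$\bar{\mathbb E}_\alpha e^{c\,\Xi^2}\le C.\tag{4.18}$$
Since $r^{-2/3}$ is integrable, Gronwall's lemma applied to (4.17) gives
$$|z(t)|\le C\sqrt\varepsilon\,\Xi\,r^{2/5}\qquad\text{for }t_1\le t\le\tau\wedge\vartheta,\ t<s.\tag{4.19}$$

Suppose now that $\Xi\le\varepsilon^{-1/40}$. For small $\varepsilon$, the right side of (4.19) is at most $\frac\delta2r^{1/3}$, so $\vartheta\ge\tau\wedge s$.

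We claim that $\tau<s$ almost surely on this event. If $\tau\ge s$, then $X$ stays in $\mathcal D$, and as $r\to0$,
$$n(y)\cdot(X-y)\le C|X-y|^2\le Cr^{4/5}.$$
Thus $n(y)\cdot z/r\le Cr^{-1/5}$. By (4.17) and (4.19), it follows that $\sqrt\varepsilon\,n(y)\cdot\mathcal M\le Cr^{-4/15}$. But $n(y)\cdot\mathcal M$ has quadratic variation of order $1/r$, so by the law of the iterated logarithm this has probability zero.

At $t=\tau$, (4.3) and (4.19) give $c(r\wedge1)\le C\varepsilon^{19/40}r^{2/5}$. Therefore
$$s-\tau\le C\varepsilon^{19/24}\le\Delta/2.\tag{4.20}$$
Moreover $|y-X(\tau)|\le|z(\tau)|+Cr\le r^{2/5}$. So $E_\alpha$ occurs. Together with (4.15) and (4.18), this proves the first assertion.

**Step 4: the likelihood ratio.** On $E_\alpha$, (2.2) and (4.4) give
$$Y=\log\frac{g(s-\tau,X(\tau),y)}{q(\tau,X(\tau))}+\log\frac{q(s-\ell,X(s-\ell))}{q(s-\ell,0)}+\int_{s-\ell}^\tau\frac{\mathcal Gq}q\,dt .$$
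The second term vanishes if $\ell=s$. Otherwise it is $O(e^{-c\ell_\varepsilon}/\varepsilon)=O(\varepsilon)$.

For the first term, (4.2) gives, when $r\le\Delta$,
$$U(t,x)=\frac{|r\,a(y)p(s)-z|_y^2}{2r}+O(r^2+|z|^2)=\frac{|y-x-rb(y)|_y^2}{2r}+O(r^2+|z|^2).$$
Here we used $\phi(t)=y-r(b(y)+a(y)p(s))+O(r^2)$. By (4.19), the first term is therefore
$$O\big(r+(r^2+|z|^2)/\varepsilon\big)=O(\sqrt\varepsilon\,\Xi^2).$$

It remains to bound the integral over $[t_1,\tau]$. Inserting (4.19) in (4.12) bounds the integrand by $C\sqrt\varepsilon\,\Xi^3r^{-4/5}$. Using (4.11) for one factor of $|z|$ instead bounds it by $C\delta\,\Xi^2r^{-13/15}$. Both powers of $r$ are integrable, so
$$|Y|\le\mathcal I_1+C\,\Xi^2\min\{\sqrt\varepsilon\,\Xi,\ \delta+\sqrt\varepsilon\}.$$
Choose $\delta$ small. The last two assertions then follow from (4.16), (4.18) and the Cauchy–Schwarz inequality. $\square$

Fix $K$ and $\delta$ as in Lemma 4.5, and let $E_\alpha$ be empty when $\alpha$ is not admissible. For a path with $\tau<T$ set
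$$k(\alpha)=\frac{k_1(\alpha)1_{E_\alpha}+k_2(\alpha)}m,\qquad k_0=1-\int k\,d\alpha=\frac1m\int k_1(\alpha)1_{E_\alpha^c}\,d\alpha .$$
The number $k_0\in[0,1]$ is the mass that will be assigned to the control $u_0$. It is exponentially small on average.

**Lemma 4.6.** *There is $\gamma_*>0$, independent of the choice of $u_0$, such that $\mathbb E[k_0;\tau<T]\le e^{-\gamma_*/\varepsilon}\Pi$ for small $\varepsilon$.*

*Proof.* Choose $\Lambda\ge1$ so large that, on any time interval of length $K+2$,
$$|X(t)-X(t')|\le\Lambda|t-t'|^{2/5}\quad\text{for all }t,t',\tag{4.21}$$
except with probability at most $e^{-(G(T_0)+1)/\varepsilon}$. This is possible because each component of the martingale part of $X$ is $\sqrt\varepsilon$ times a Brownian motion run with a Lipschitz clock, and the Brownian Hölder norm has Gaussian tails.

The remaining constants are chosen in this order: a small $\delta_1$; the corresponding $\gamma_1\le\gamma\wedge1$ from Lemma 4.1; a large integer $K_1\ge2K+4$; and a small $\delta_2\le\delta_1$.

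For an integer $j\ge0$ put $j_0=(j-K_1)^+$. Let $\Omega_j$ be the event that both of the following hold:

- the bound (4.21) holds on $[(j-K)^+,j+2]$;
- on $[j_0,j+2]$, the process $X$ is within $\delta_2$ of a path $\psi$ with $\psi(j_0)=X(j_0)$ and $I(\psi)\le G(T)+\gamma_1/2$.

By the Markov property and Theorem 2.3(a),
$$\mathbb P(\{\tau\ge j\}\cap\Omega_j^c)\le e^{-(G(T)+\gamma_1/3)/\varepsilon}.\tag{4.22}$$

*Claim.* Suppose that $\Omega_j$ occurs, that $j\le\tau<(j+1)\wedge T$, that $\alpha$ is near the path, and that $|\xi-X(s-h)|\le\delta_2$. Then $E_\alpha$ occurs.

For small $\varepsilon$ we have $|\psi(s)-y|\le2\delta_2$. If $s<s_0$, then $\psi(0)=0$ and
$$G(T)+\tfrac12\ge V(s_0,\psi(s))\ge G(T_0)+1-C\delta_2,$$
which is false for small $\delta_2$. So $s\ge s_0$.

We turn $\psi$ into a competitor. If $j_0>0$, then (2.1) on $[j_0,j]$ provides a time $t'\in[j_0+1,j_0+K_1/2]$ with $|\psi(t')|^2\le C/K_1$. Replace $\psi$ before $t'$ by the path that vanishes until $t'-1$ and is linear on $[t'-1,t']$. This costs at most $C/K_1$ and does not affect $[t_1,s]$. In every case, add a linear function on $[s-h,s]$ so that the path ends at $y$.

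The resulting path has duration at most $s\wedge(K_1+2)\le\ell$. After translation it is a competitor for $(\ell,y,\xi)$, and
$$J\le G(T)+\gamma_1/2+C/K_1+C\delta_2\le G(\ell)+\gamma_1 .$$
Hence $\alpha$ is admissible, and Lemma 4.1 gives $|z|\le4\delta_1$ on $[t_1,\tau]$. On the same interval, (4.21), nearness and the boundedness of $\dot\phi$ give $|z|\le C\Lambda r^{2/5}$. Therefore
$$|z|\le(4\delta_1)^{1/6}(C\Lambda)^{5/6}r^{1/3}\le\delta r^{1/3}$$
if $\delta_1$ is small. This proves the claim.

The Gaussian mass of $\{|\xi-X(s-h)|>\delta_2\}$ is at most $e^{-\delta_2^2/(4\varepsilon)}$. By the claim,
$$k_0\le1_{\Omega_j^c}+e^{-\delta_2^2/(4\varepsilon)}\qquad\text{on }\{j\le\tau<(j+1)\wedge T\}.$$
The second term contributes at most $e^{-c/\varepsilon}\Pi$ to the expectation, by the bound on $\theta^\varepsilon(T)$ in Proposition 3.1, which holds for every $\eta>0$.

For the first term, let $T_1=e^{(G(\infty)+\gamma_1/6)/\varepsilon}$. The sum of (4.22) over $j\le T\wedge T_1$ is at most $2e^{-\gamma_1/(6\varepsilon)}\Pi$. Larger $j$ occur only if $T>T_1$. In that case $\Pi=1$, and $\mathbb P\{\tau>T_1\}\le e^{-\gamma_1/(12\varepsilon)}$ by Theorem 2.3(b) and Markov's inequality. $\square$

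**Theorem 4.7.** *Assume Condition 2.1 and let $T_0>0$. Use the scheme of Section 4.2, with $u_0$ constructed for a fixed $\eta\le\gamma_*/5$. There are $\varepsilon_0>0$ and $C<\infty$ such that, for all $\varepsilon\le\varepsilon_0$ and all $T\ge T_0$,*
$$\bar{\mathbb E}\,\Gamma=\theta^\varepsilon(T),\qquad\bar{\mathbb E}(\Gamma-Z)^2\le C\varepsilon Z^2 .$$
*Consequently $\mathrm{RE}\le C\sqrt\varepsilon$ and $\theta^\varepsilon(T)=Z\,(1+O(\sqrt\varepsilon))$, uniformly in $T\ge T_0$.*

**Remark 4.8.** The theorem and Lemma 4.3 give $\theta^\varepsilon(T)\ge e^{-\eta/\varepsilon}\Pi$ for every $\eta>0$ and small $\varepsilon$. By (3.1), the feedback $u_0$ used alone therefore has second moment at most $e^{3\eta/\varepsilon}\theta^\varepsilon(T)^2$ for all $T\ge T_0$. This already gives logarithmic bounds of the kind in [7] in every dimension.

*Proof of Theorem 4.7.* Define a second estimator $\tilde\Gamma$. It equals $0$ on unsuccessful runs, and on successful runs
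$$\tilde\Gamma=\frac{k(\alpha)}{(1-\varepsilon)\pi(\alpha)M_\alpha}\ \text{ if the label is }\alpha,\qquad\tilde\Gamma=\frac{k_0}{\varepsilon M_0}\ \text{ if }u_0\text{ is used}.$$
Since $k_0+\int k\,d\alpha=1$, every nonnegative function $\Psi$ of the stopped path satisfies
$$\bar{\mathbb E}[\tilde\Gamma\Psi]=\mathbb E[\Psi;\tau\le T]=\bar{\mathbb E}[\Gamma\Psi],$$
where the last equality is (4.8). Hence $\Gamma$ is the conditional expectation of $\tilde\Gamma$ given the stopped path and the indicator of success. By Jensen's inequality, it suffices to bound $\bar{\mathbb E}(\tilde\Gamma-Z)^2$.

Consider a run with label $\alpha$. On $\{\tau\le s-\ell_\varepsilon\}$ we have $M_\alpha=1$. Therefore
$$\frac{\tilde\Gamma}Z=\frac{1_{\{\tau\le s-\ell_\varepsilon\}}+e^Y1_{E_\alpha}}{(1-\varepsilon)\,m}.\tag{4.23}$$
Use $(e^Y-1)^2\le Y^2e^{2|Y|}$, the Cauchy–Schwarz inequality, and Lemmas 4.4 and 4.5. They give $\bar{\mathbb E}_\alpha(\tilde\Gamma/Z-1)^2\le C\varepsilon$ for every admissible $\alpha$.

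By (3.1) and Lemmas 4.6 and 4.3, the runs that use $u_0$ contribute at most
$$\varepsilon Z^2+\varepsilon^{-1}\mathbb E[k_0^2/M_0;\tau<T]\le\varepsilon Z^2+\varepsilon^{-1}e^{(2\eta-\gamma_*)/\varepsilon}\Pi^2\le\big(\varepsilon+\varepsilon^{-1}e^{(4\eta-\gamma_*)/\varepsilon}\big)Z^2 .$$
This is at most $2\varepsilon Z^2$ for small $\varepsilon$, which proves the mean square bound. The last two statements follow from
$$\bar{\mathbb E}(\Gamma-Z)^2=\operatorname{Var}\Gamma+(\theta^\varepsilon(T)-Z)^2.\qquad\square$$

## 5. Short time horizons

The rescaled process $t\mapsto X(Tt)$ has drift $Tb$, noise parameter $\varepsilon T$ and horizon $1$. For small $T$ we apply the scheme of Section 4.2 to this process, with two changes. We put $\lambda=0$, and we build $u_0$ from the function (5.2) below.

**Theorem 5.1.** *Assume Condition 2.1. There are $T_0,\varepsilon_0>0$ and $C<\infty$ with the following property. Use the rescaled scheme for $T<T_0$, and the scheme of Theorem 4.7 for $T\ge T_0$. Then the estimator is unbiased, and*
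$$\mathrm{RE}\le C\sqrt{\varepsilon\,(T\wedge1)}\qquad\text{for all }\varepsilon\le\varepsilon_0\text{ and all }T>0 .$$

*Proof.* Rename the new noise parameter $\varepsilon$. It suffices to prove the bound of Theorem 4.7 for horizon $1$ and drift $\varsigma b$, uniformly in $\varsigma\in(0,\varsigma_0]$, for some $\varsigma_0>0$. We then take $T_0=\varsigma_0$. All objects below refer to the drift $\varsigma b$; in particular, $\mu$ is replaced by $\varsigma\mu$. The Lipschitz bounds of Lemma 2.2(c) and the choice of $s_0$ are uniform in $\varsigma\in[0,1]$.

*Monotonicity of $G$.* The action of a path is
$$\frac12\int|\dot\phi|_\phi^2-\varsigma\int b\cdot a^{-1}\dot\phi+\frac{\varsigma^2}2\int|b|_\phi^2 .$$
Slow an optimal path of duration $s\le1$ down to duration $1$. The three terms are multiplied by $s$, $1$ and $1/s$, respectively. Before slowing, the first is at least $c$ and the third is at most $C\varsigma^2s$. For small $\varsigma_0$ it follows that
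$$G(s)\ge G(1)+c(1-s).\tag{5.1}$$
When $\varsigma=0$, the same scaling gives $G(s)=G(1)/s$.

*The control $u_0$.* Take $\tilde V$ as in Proposition 3.1, with $h_1$ and $\varrho$ so small that $\tilde V_t+H(x,\nabla\tilde V)\le\eta/4$, that $\tilde V(0,0)\le\eta$, and that $\tilde V\ge G(1)-\eta/2$ on $[0,1]\times\partial\mathcal D$. Then
$$\Phi=\exp\{(\tilde V-\eta t/2)/\varepsilon\}\tag{5.2}$$
satisfies $\mathcal G\Phi\le0$ for small $\varepsilon$, and (3.1) follows from (2.2).

*Lemmas 4.1 and 4.2.* Now $\ell\le1$, so exponential decay amounts to boundedness. The bounds on the $H^1$ norm and on $p$ follow directly from the bound on the action, and the bound on the fundamental matrix follows from Gronwall's lemma.

In the compactness arguments of the Appendix we also pass to a limit in $\varsigma$. The uniqueness argument for Lemma 4.1 applies to any limiting drift. For Lemma 4.2 we may assume $\varsigma\to0$, because $\varsigma_0$ is at our disposal. The limit path is then optimal for zero drift. It does not meet $\partial\mathcal D$ early, since $G(s)=G(1)/s$ is strictly decreasing. It has constant nonzero speed, so its final velocity is a positive multiple of $a(y)n(y)$. This gives (4.3), and the remaining steps are unchanged.

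*Lemmas 4.5 and 4.6.* Take $K=1$. Then $t_1=0$, so Step 2 of Lemma 4.5 is not needed, and only $j=0$ occurs in Lemma 4.6. The rest of both proofs is unchanged, provided that Theorem 2.3(a) is uniform in $\varsigma$. This follows by using a finite grid of values of $\varsigma$. Indeed, Girsanov's theorem and Hölder's inequality give, for any event $A$ and any $\beta<1$,
$$\mathbb P_\varsigma(A)\le\mathbb P_{\varsigma'}(A)^\beta\,e^{C_\beta|\varsigma-\varsigma'|^2/\varepsilon},$$
and the two actions differ by $O(|\varsigma-\varsigma'|)$ on level sets.

*The mass $m$.* Here $k_2=0$, and the proof of (4.9) is uniform in $\varsigma$. By (4.10), $m=1+O(\Delta)$ if $1-\tau\le\Delta$. Otherwise we use
$$w\ge c(\varsigma+\sqrt\varepsilon),\qquad\int_0^\Delta g_1\ge c\min\{1/\varsigma,\ \sqrt{\Delta/\varepsilon}\},$$
which give $m\ge c\sqrt\Delta$. So (4.23) and Lemma 4.5 yield $\bar{\mathbb E}_\alpha(\tilde\Gamma/Z-1)^2\le C/\Delta$ for every label.

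*Conclusion.* Integrating over $s\in[1-\varepsilon,1]$ and using $w\ge c\sqrt\varepsilon$ gives $Z\ge\varepsilon^Ce^{-G(1)/\varepsilon}$, which replaces Lemma 4.3. By (4.5) and (5.1), the labels with $s\le1-\Delta/2$ have $\pi$-measure at most $\varepsilon^{-C}e^{-c\Delta/\varepsilon}$. Their contribution to $\bar{\mathbb E}(\tilde\Gamma/Z-1)^2$ is therefore $O(\varepsilon)$.

For the other labels, (4.20) shows that $1-\tau\le\Delta$ on $\{\Xi\le\varepsilon^{-1/40}\}$. On that event the estimate following (4.23) applies. The complementary event has probability at most $C\exp(-c\varepsilon^{-1/20})$ by (4.18), and there $\tilde\Gamma/Z\le C\Delta^{-1/2}e^Y1_{E_\alpha}$. By the Cauchy–Schwarz inequality it contributes $O(\varepsilon)$. The runs that use $u_0$ are bounded as in Theorem 4.7. $\square$

## Appendix

**Proof of Lemma 2.2.** (a) Let $x_t$ be the flow of $b$ started at $x$. By Condition 2.1(iii), there are a bounded neighborhood $\mathcal D'$ of $\bar{\mathcal D}$ and a time $t_*$ such that $|x_{t_*}|\le|x|/2$ on $\mathcal D'$. The function $f_0(x)=\int_0^{t_*}|x_t|^2dt$ satisfies $f_0\asymp|x|^2$, $|\nabla f_0|\le C|x|$ and $b\cdot\nabla f_0\le-\frac34|x|^2$. Take for $f$ a small multiple of $f_0$. Then (2.1) follows from $L(x,v)\ge p\cdot v-H(x,p)$ with $p=\nabla f$.

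(b) Let $\mathsf d$ be the signed distance to $\partial\mathcal D$, positive outside. For small $\varrho$ we have $b\cdot\nabla\mathsf d\le-c$ on $\{|\mathsf d|\le2\varrho\}$. Take $\chi$ smooth, with $0\le\chi'\le1$, with $\chi'=1$ on $[-\varrho,\varrho]$, and with $\chi'$ supported in $(-2\varrho,2\varrho)$. A small multiple $f_1$ of $\chi(\mathsf d)$ satisfies $H(x,\nabla f_1)\le-c\chi'(\mathsf d)$, and is constant on $\partial\mathcal D$. As in (a), the action is at least $c$ times the time spent in $\{|\mathsf d|\le\varrho\}$. A path of action at most $1$ needs a fixed positive time to leave this strip.

(c) Minimizers have bounded action, so $\int|\dot\phi|^2\le C$ over their last $h$ time units. On that interval, add a linear function to move the endpoint, or rescale time to change the duration. The action changes by at most a constant times the size of the perturbation. Extending a minimizer by a short segment of velocity $v$ gives $V_s+\nabla V\cdot v\le L(x,v)$ at points of differentiability. Take the supremum over $v$. $\square$

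**Proof of Lemma 4.1.** Consider a competitor with small excess $\gamma'$. Its part before the first visit to $\partial\mathcal D$ costs at least $G(\ell)$. The remaining part costs at most $\gamma'$, so by Lemma 2.2(b) it lasts at most $C\gamma'$. Hence the path stays in $\mathcal D'$. By (2.1) and $|b(x)|\le C|x|$, its $H^1$ norm is bounded by a constant.

For $\ell\in[s_0,\infty]$, call an $H^1$ path *optimal* if it vanishes on $(-\infty,-\ell]$, ends on $\partial\mathcal D$, and has action $G(\ell)$. This is the least possible action also when $\ell=\infty$, because the tail of an $H^1$ path can be cut off at arbitrarily small cost.

Take a sequence of competitors whose excess tends to $0$. Along a subsequence, the parameters converge to some $(\ell,y,\xi)$ with $\ell\in[s_0,\infty]$, and the paths converge locally uniformly. By lower semicontinuity of $I$ and continuity of $G$, the limit $\phi$ is optimal, and $\phi(-h)=\xi$.

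An optimal path is determined by $\ell$ and $\phi(-h)$. Indeed, suppose that two optimal paths agree at $-h$, and exchange their pieces after $-h$. The two new paths have total action $2G(\ell)$, so both are optimal. Optimal paths are smooth on $(-\ell,0)$ and solve the Euler–Lagrange equation. The two original paths therefore have the same position and velocity at $-h$, and so they coincide.

If the lemma were false, two sequences of competitors would converge to different optimal paths with the same $\ell$ and $\xi$. $\square$

**Proof of Lemma 4.2.** **Step 1: decay of $\phi$ and $p$.** Let $i(r)$ be the action of $\phi$ on $(-\infty,-r]$, and let $e(r)=\int_{-\infty}^{-r}|\phi|^2$. By (2.1),
$$e(r)+|\phi(-r)|^2\le C\,i(r).$$
For $h\le r\le\ell-h$, compare $\phi$ with the path that reaches $\phi(-r)$ linearly from $0$ in time $h$. This gives $i(r)\le C|\phi(-r)|^2=-Ce'(r)$. Hence $e\le-Ce'$, and $e(r)\le Ce^{-cr}$ in this range.

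Since $i$ is nonincreasing, $i(r)\le Ce(r-h)$ for $2h\le r\le\ell-h$. It follows that $i(r)\le Ce^{-cr}$ for all $r$. Thus $|\phi(-r)|$ and $\int_{-\ell}^{-r}|p|^2$ decay exponentially.

Hamilton's equations give $|\dot p|\le C(1+|p|)|p|$. By Gronwall's lemma, the values of $|p|$ on an interval of length $h$ that avoids the jump are comparable. Therefore $|p(-r)|\le Ce^{-cr}$, and
$$|\mathsf C(-r)|+|\mathsf A(-r)-\nabla b(0)|\le Ce^{-cr}.$$
The matrix $\nabla b(0)$ is stable, so Gronwall's lemma shows that the fundamental matrix $\mathsf F$ of $\dot\zeta=\mathsf A\zeta$ satisfies
$$|\mathsf F(t,t')|\le Ce^{-c(t-t')},\qquad t'\le t.\tag{A.1}$$

**Step 2: transversality and coercivity.** The second variation of $J$ at $\phi$ is $\mathcal Q(\zeta)=\mathcal Q^0(\zeta)+|\zeta(-h)|^2$, where
$$\mathcal Q^0(\zeta)=\int_{-\ell}^0\big(|\dot\zeta-\mathsf A\zeta|_\phi^2-\zeta\cdot\mathsf C\zeta\big)\,dt .$$
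We claim that for small $\gamma$ both (4.3) and
$$\mathcal Q(\zeta)\ge c\|\zeta\|_{H^1}^2,\qquad\zeta\in H_0^1(-\ell,0),\tag{A.2}$$
hold. If not, there are minimizers $\phi_j$ with excess tending to $0$ that violate one of them with constant $1/j$. As in the proof of Lemma 4.1, we may assume that $\phi_j$ converges to an optimal path $\phi$. By Step 1 and Hamilton's equations, the momenta converge locally uniformly on $(-\ell,-h)$, and uniformly on $(-h,0]$.

By Lemma 2.2(b), $\phi(t)\in\mathcal D$ for $t<0$. Its endpoint is free on $\partial\mathcal D$, so $p(0)=\beta n(y)$ for some scalar $\beta$. Since $\phi$ arrives from inside,
$$\dot\phi(0)\cdot n=\beta\nu-\mu\ge0,$$
and hence $\beta>0$. The energy $H(\phi,p)$ is constant. It is nonnegative, because it equals $\frac12p\cdot ap$ at time $-\ell$ if $\ell<\infty$, and it is zero if $\ell=\infty$. At time $0$ it equals $\beta(\beta\nu/2-\mu)$. Thus $\dot\phi(0)\cdot n\ge\mu>0$.

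It follows that $\phi_j$ satisfies (4.3) with a fixed constant for large $j$. For small $r$ this comes from convergence in $C^1$, for large $r$ from Step 1, and in between from uniform convergence.

So there must be $\zeta_j\in H_0^1(-\ell_j,0)$ with $\|\zeta_j\|_{H^1}=1$ and $\limsup\mathcal Q_j(\zeta_j)\le0$. Extend them by zero and pass to a weak limit $\zeta\in H_0^1(-\ell,0)$. The terms containing $\mathsf C_j$ converge, by dominated convergence. Lower semicontinuity then gives $\mathcal Q^0(\zeta)+|\zeta(-h)|^2\le0$ for the limit path. That path minimizes $I$, so $\mathcal Q^0\ge0$. Hence $\zeta(-h)=0$ and $\mathcal Q^0(\zeta)=0$.

The functions $\zeta1_{\{t<-h\}}$ and $\zeta1_{\{t>-h\}}$ both lie in $H_0^1(-\ell,0)$, and both are null vectors of the nonnegative form $\mathcal Q^0$. Each therefore solves the Jacobi equation, a linear second order differential equation, on all of $(-\ell,0)$. Each vanishes on an interval, so $\zeta=0$.

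Consequently $\|\dot\zeta_j-\mathsf A_j\zeta_j\|_{L^2}\to0$. By (A.1) and Young's convolution inequality, $\|\zeta_j\|_{H^1}\to0$. This contradiction proves the claim.

**Step 3: the Riccati equation.** For $-\ell\le t<0$, let $\mathcal Q_t$ be the form $\mathcal Q$ on $[t,0]$, with the term $|\zeta(-h)|^2$ included when $t\le-h$. By (A.2), the formula
$$z\cdot R(t)z=\min\{\mathcal Q_t(\zeta):\zeta(t)=z,\ \zeta(0)=0\}$$
defines a symmetric matrix. This is the value function of a coercive linear-quadratic problem, so it solves (4.1) by dynamic programming.

Let $t=-r$ with $r$ small. Since $\zeta(0)=0$, Poincaré's inequality gives $\mathcal Q_t(\zeta)=(1+O(r))\int_t^0|\dot\zeta|_y^2$. Hence $R(-r)=a(y)^{-1}/r+O(1)$.

For $r$ bounded away from $0$, use the test path
$$\zeta_0(t')=\min\Big\{1,\frac{|t'|}{r\wedge1}\Big\}\,\mathsf F(t',-r)z .$$
By (A.1), $\|\zeta_0\|_{H^1}\le C|z|$. The function $\dot\zeta_0-\mathsf A\zeta_0$ is supported in $[-1,0]$. This function, $\mathsf C\zeta_0$ and the term at $-h$ are all bounded by $Ce^{-cr}|z|$. After decreasing $c$, the bilinear form therefore satisfies
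$$|\mathcal Q_t(\zeta_0,\zeta)|\le Ce^{-cr}|z|\,\|\zeta\|_{H^1}\qquad\text{for all }\zeta\in H^1(t,0).$$
Taking $\zeta=\zeta_0$ gives $z\cdot Rz\le Ce^{-cr}|z|^2$. For $\zeta\in H_0^1(t,0)$, (A.2) gives
$$\mathcal Q_t(\zeta_0+\zeta)\ge-Ce^{-cr}|z|^2-Ce^{-cr}|z|\,\|\zeta\|_{H^1}+c\|\zeta\|_{H^1}^2\ge-Ce^{-cr}|z|^2 .$$
Thus $|R(-r)|\le Ce^{-cr}$, which completes the proof of (4.2). $\square$

## References

[1] R. J. Adler, J. H. Blanchet and J. Liu. Efficient Monte Carlo for high excursions of Gaussian random fields. *Ann. Appl. Probab.* 22 (2012).

[2] J. Blanchet, P. Glynn and K. Leder. On Lyapunov inequalities and subsolutions for efficient importance sampling. *ACM Trans. Model. Comput. Simul.* 22 (2012).

[3] F. Bouchet and J. Reygner. Path integral derivation and numerical computation of large deviation prefactors for non-equilibrium dynamics through matrix Riccati equations. arXiv:2108.06916.

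[4] A. Buijsrogge, P. Dupuis and M. Snarski. Splitting algorithms for rare event simulation over long time intervals. *Ann. Appl. Probab.* 30 (2020).

[5] P. Del Moral, A. Doucet and A. Jasra. Sequential Monte Carlo samplers. *J. R. Stat. Soc. Ser. B* 68 (2006).

[6] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[7] P. Dupuis, K. Spiliopoulos and X. Zhou. Escaping from an attractor: Importance sampling and rest points I. *Ann. Appl. Probab.* 25 (2015), 2909–2958.

[8] P. Dupuis and H. Wang. Subsolutions of an Isaacs equation and efficient schemes for importance sampling. *Math. Oper. Res.* 32 (2007), 723–757.

[9] G. Ferré and T. Grafke. Approximate optimal controls via instanton expansion for low temperature free energy computation. *Multiscale Model. Simul.* 19 (2021).

[10] M. I. Freidlin and A. D. Wentzell. *Random Perturbations of Dynamical Systems*, 2nd ed. Springer, 1998.

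[11] I. Gasteratos, M. Salins and K. Spiliopoulos. Importance sampling for stochastic reaction-diffusion equations in the moderate deviation regime. arXiv:2206.00646.

[12] T. Hesterberg. Weighted average importance sampling and defensive mixture distributions. *Technometrics* 37 (1995).

[13] A. Leach, K. K. Lin and M. Morzfeld. Symmetrized importance samplers for stochastic differential equations. arXiv:1707.02695.

[14] D. Le Peutrec, L. Michel and B. Nectoux. Eyring–Kramers formula for the mean exit time of non-Gibbsian elliptic processes: the non characteristic boundary case. arXiv:2509.17678.

[15] M. Li, H. Reimann, T. Schorlepp and G. Stadler. Beyond exponential tilting: sharp asymptotics and improved importance sampling for rare events. arXiv:2610.27434.

[16] M. Salins and K. Spiliopoulos. Rare event simulation via importance sampling for linear SPDE's. arXiv:1609.04365.

[17] M. Schauer, F. van der Meulen and H. van Zanten. Guided proposals for simulating multi-dimensional diffusion bridges. *Bernoulli* 23 (2017).

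[18] K. Spiliopoulos. Non-asymptotic performance analysis of importance sampling schemes for small noise diffusions. arXiv:1310.6928.

[19] E. Vanden-Eijnden and J. Weare. Rare event simulation of small noise diffusions. *Comm. Pure Appl. Math.* 65 (2012), 1770–1803.
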